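\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Pu}{\mathcal{P}}

\begin{document}

\title{A Note on closed form solutions of the fifth order KdV equation
and its analogues of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all solutions of the fifth order KdV equation
$u_t+uu_x+u_{xxxxx}=0$ that can be built from $x$ and arbitrary functions
of $t$ by solving algebraic and linear differential equations. They are the
constants, $(x-x_0)/(t-t_0)$ and $c-1680(x-ct-x_0)^{-4}$. Neither a traveling
wave reduction nor single-valuedness is assumed. More generally, let $L$ be
any differential operator in $x$ with constant coefficients and of order at
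least three. We prove that every solution of $u_t+uu_x+(Lu)_x=0$ of this kind
is linear in $x$, or is a traveling wave that is rational in the phase or in
one exponential of it. The bound on the order is sharp.
\end{abstract}

\emph{Keywords:} Exact solutions, fifth order KdV equation, Kawahara equation,
Exp-function method, Laurent series, Picard--Vessiot extensions.

PACS 02.30.Jr - Partial differential equations
\bigskip

In the note \cite{KS} Kudryashov and Sinelshchikov examined the solutions
reported by Inan and Ugurlu \cite{IU} for the equation
\begin{equation}
u_t+u\,u_x+u_{xxxxx}=0. \label{kdv5}
\end{equation}
They showed that these solutions are constants. They also pointed out that the
Exp-function method, which takes $u$ rational in one exponential
$e^{kx+wt}$, misses the known rational and elliptic solutions.

The available classifications concern traveling waves that are meromorphic in
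the whole plane. Demina and Kudryashov \cite{DK} found all of them for the
Kawahara equation, which includes Eq.~\eqref{kdv5}, and Eremenko \cite{Er}
did so for the Kuramoto--Sivashinsky equation. Meromorphic solutions of the
equations $P(y^{(n)},y)=0$ of any order are described in \cite{ELN,ENZ,Ma}.
Symmetry reductions of Kawahara equations are listed in \cite{VZMB}.
These results leave open whether a richer ansatz could give something new.
Such an ansatz might have several phases, variable coefficients, radicals,
logarithms or special functions.

We answer this question for all equations
\begin{equation}
u_t+u\,u_x+(Lu)_x=0,\qquad L=D^n+a_{n-1}D^{n-1}+\dots+a_1D,\qquad n\ge3,
\label{eq}
\end{equation}
where $D=\partial/\partial x$ and $a_j\in\C$. We call Eq.~\eqref{eq}
\emph{pure} if $L=D^n$, and we put
\[
(a)_m=a(a+1)\cdots(a+m-1),\qquad A=-2(-1)^n(n)_n .
\]

Consider functions meromorphic in a bidisc of the variables $(x,t)$, which may
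be arbitrarily small. Let $\kk$ be the field of all those that depend only on
$t$. We say that a function has \emph{closed form} if it lies in a finite chain
of fields of such functions
\begin{equation}
\kk(x)=F_0\subset F_1\subset F_2\subset\cdots \label{chain}
\end{equation}
with the following property. Each $F_i$ is either a finite extension of
$F_{i-1}$, or is generated over $F_{i-1}$ by the entries of an invertible
matrix $Z$ such that $Z_xZ^{-1}$ and $Z_tZ^{-1}$ have entries in $F_{i-1}$.
This class contains all elementary and Liouvillian functions of $x$ and $t$.
It is closed under substitution into Airy, Bessel, hypergeometric and Heun
functions.

\begin{theorem}
Every closed form solution of Eq.~\eqref{eq} is a constant, or a function
$(x-x_0)/(t-t_0)$, or a traveling wave $u=c+V(x-ct-x_0)$, where $V(s)$ is a
rational function of $s$ or of $e^{\kappa s}$. Here
$c,x_0,t_0,\kappa\in\C$. For the pure equation the only nonconstant profile is
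$V=As^{-n}$, up to translation.
\end{theorem}

\begin{corollary}
The closed form solutions of Eq.~\eqref{kdv5} are exactly
\[
u=c,\qquad u=\frac{x-x_0}{t-t_0},\qquad u=c-\frac{1680}{(x-ct-x_0)^4}.
\]
\end{corollary}

The idea of the proof is that two poles of a solution cannot come close to each
other. This bounds the Laurent coefficients at a pole in every degeneration of
the chain \eqref{chain}, and so forces them to be constant. We use the
expansions of Weiss, Tabor and Carnevale \cite{WTC}, the pole dynamics of
\cite{AMM,CC}, and rescaling in the spirit of Zalcman \cite{Za}. Passing to
extensions of transcendence degree one is familiar from irreducibility proofs
such as \cite{Ni}. Obtaining periods from the shape of a Laurent series goes
back to \cite{Er,Ga}.

Let us begin with the local expansions. For a field $E\supset\C$ denote by
$\Pu(E)=\bigcup_eE((s^{1/e}))$ the field of Puiseux series. Given a derivation
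$Y$ of $E$ over $\C$ and an element $\sigma\in E$, we put $D=d/ds$ and
$\partial_t=Y-\sigma D$, where $Y$ acts on the coefficients. One may think of
$s=x-\psi(t)$ and $\sigma=\dot\psi$. Eq.~\eqref{eq} becomes
\begin{equation}
Yu+(u-\sigma)u_s+(Lu)_s=0. \label{mov}
\end{equation}

\begin{lemma}\label{local}
A solution of Eq.~\eqref{mov} in $\Pu(E)$ either lies in $E[[s]]$ or is a
Laurent series
\begin{equation}
u=\sigma+V,\qquad V=\sum_{q\ge-n}V_qs^q,\qquad V_{-n}=A. \label{laur}
\end{equation}
The coefficients $V_q$ with $q<n$ are fixed polynomials in the $a_j$ over $\Q$.
For the pure equation
\begin{equation}
V=As^{-n}+ps^n+rs^{n+1}+O(s^{2n}),\qquad Y\sigma=-\bigl(A+(n+1)!\bigr)r,
\label{pure}
\end{equation}
and the remainder is $O(s^{2n+1})$ when $n$ is odd.
\end{lemma}

\begin{proof}
If the leading exponent is negative, then $uu_s$ must balance $D^{n+1}u$, so the
leading term is $As^{-n}$. A later term $bs^q$ first enters Eq.~\eqref{mov} as
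$I(q)bs^{q-n-1}$, where
\[
I(q)=(q-n)\bigl(q(q-1)\cdots(q-n+1)+A\bigr).
\]
If there are no negative exponents, the same holds with $A$ replaced by $0$.
In both cases the polynomial is monic over $\mathbb{Z}$, so its rational roots
are integers. Hence there is no first term with a fractional exponent.

The product $q(q-1)\cdots(q-n+1)$ has modulus at most $(n)_n$ for integers
$-n\le q<n$. For $q\ge n$ it is positive and increasing, and it equals
$2(n)_n$ at $q=2n$. Thus the integer roots $q>-n$ of $I$ are $n$ and, for even
$n$, also $2n$. The coefficient of $s^{q-n-1}$ in Eq.~\eqref{mov} gives
\begin{equation}
I(q)V_q+\frac{q-n}{2}\sum_{\substack{i+j=q-n\\ i,j>-n}}V_iV_j
+YV_{q-n-1}+\delta_{q,n+1}Y\sigma+\dots=0. \label{rec}
\end{equation}
The dots stand for integer multiples of $a_jV_{q-n+j}$. The remaining
statements follow by induction on $q$.
\end{proof}

So the principal part at any pole is $M\log s$, for a fixed operator
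$M=m_1D+\dots+m_nD^n$ with $m_j\in\Q[a_1,\dots,a_{n-1}]$. In the pure case
$M=m_nD^n$.

We call a series $f\in E((s))$ \emph{admissible} if it is the value at $t=0$ of
a solution \eqref{laur} with coefficients in $E[[t]]$ and $Y=d/dt$. Every
solution \eqref{laur} is admissible, as we see on replacing each coefficient $b$
by $\sum Y^mb\;t^m/m!$. Eq.~\eqref{mov} expresses $Y\sigma$ and all $YV_q$ as
polynomials in the $V_q$ and $a_j$. It therefore determines all $t$-derivatives
at $t=0$. Consequently admissibility is a system of polynomial equations over
$\Q$ in the $a_j$ and the coefficients of $f$ other than the constant term.
We shall use the following consequences.
\begin{itemize}
\item The constant term is irrelevant. So we also say that $f'$ is admissible.
\item Admissibility is preserved by homomorphisms of $\Q$-algebras, applied to
the coefficients and to the $a_j$. An example is reduction modulo the maximal
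ideal of a valuation ring.
\item The rescaled series $\delta^nf(\delta s)$ is admissible for the equation
with coefficients $\delta^{n-j}a_j$.
\end{itemize}

Lemmas \ref{stat}, \ref{rat} and \ref{trig} below concern the pure equation and
involve finitely many parameters. We prove them over $\C$. They then hold over
any field of characteristic zero, since the field generated by the parameters
embeds in $\C$.

\begin{lemma}\label{stat}
Let $g$ satisfy $(g^{(n)}+g^2/2)'=0$ and have one of the forms
\[
R(x),\qquad R(e^x),\qquad x^{-n}R(x^\nu),\qquad x^{-n}R(\log x),
\]
where $R$ is rational. Suppose that $g$ has a pole $x_0\in\C$, with $x_0\ne0$ in
the last two cases. Then $g=A(x-x_0)^{-n}$.
\end{lemma}

\begin{proof}
By \eqref{rec} with $Y=0$, the Laurent series at $x_0$ contains only powers of
$(x-x_0)^n$. So $g$ is invariant under the rotation through $2\pi/n$ about
$x_0$. If $g=R(e^x)$, it acquires the period $2\pi i\,e^{2\pi i/n}$. Since
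$n\ge3$, it is then elliptic, which is impossible.

In the last two cases $g$ continues meromorphically along all paths avoiding
$0$. The rotation carries $0$ to another point of the circle $|x-x_0|=|x_0|$.
Hence $g$ is meromorphic at $0$ too, and is single-valued. This excludes the
logarithm and $\nu\notin\Q$. For $\nu\in\Q$ it makes $g$ rational.

A rational $g$ has no second pole, because rotations about two points generate
a translation. Its polynomial part is constant by comparison of degrees, and
this constant is $V_0=0$.
\end{proof}

Now let us consider, for the pure equation, the functions
\begin{equation}
f=h_1x+h_0+M\log\tau,\qquad
\tau=\prod_{j=1}^N(x-x_j)\ \ \text{or}\ \ \tau=\prod_{j=1}^N(1-w_je^{\kappa x}),
\label{form}
\end{equation}
where $N\ge1$, $\kappa w_j\ne0$, and the zeros of $\tau$ are simple.

\begin{lemma}\label{flow}
If the expansions of $f$ at all its poles are admissible, then $f$ is the
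initial value of a solution of the same form with parameters in $\C[[t]]$.
In the exponential case $h_1$ and $\kappa$ evolve into $h_1/(1+h_1t)$ and
$\kappa/(1+h_1t)$.
\end{lemma}

\begin{proof}
There is a unique formal solution $u=\sum u_m(x)t^m$ with $u_0=f$. Each $u_m$ is
a differential polynomial in $f$. By uniqueness, near a pole $x_j$ of $f$ the
series $u$ is the expansion in $t$ of a solution \eqref{laur}, with
$s=x-x_j(t)$ and $\dot x_j=\sigma$.

In the rational case $u_m=O(x)$ at infinity, by induction. So the coefficients
of $u-A\sum(x-x_j(t))^{-n}$ are polynomials of degree at most one.

In the exponential case each $u_m$ is a polynomial in $x$ whose coefficients are
rational in $e^{\kappa x}$ and finite at $e^{\kappa x}=0,\infty$. Put
$\omega=2\pi i/\kappa$. Galilean invariance and uniqueness give
$u(x+\omega(1+h_1t),t)=u(x,t)+h_1\omega$. Therefore
\[
u-\frac{h_1x}{1+h_1t}-M\log\prod_j\Bigl(1-\exp\frac{\kappa(x-x_j(t))}{1+h_1t}\Bigr)
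\]
has the period $\omega(1+h_1t)$. Its coefficients are of the kind just described
and have no poles, so they are polynomials in $x$. By periodicity and induction
on the power of $t$, they are constants.
\end{proof}

The next lemma is where Eq.~\eqref{eq} differs from the KdV equation.

\begin{lemma}\label{rat}
If a rational function \eqref{form} has admissible expansions at all its poles,
then $N=1$.
\end{lemma}

\begin{proof}
Take the solution $u=h_1x+h_0+A\sum(x-x_j)^{-n}$ of Lemma \ref{flow}. The
coefficient of $x^{-n}$ in the equation at $x=\infty$ is $(1-n)ANh_1$, so
$h_1=0$. Then $h_0$ is constant, and a Galilean transformation makes it zero.
Let $p_j,r_j$ be the coefficients in \eqref{pure} at $x_j$, and put
\[
P=(2n+1)\sum x_j^{2n}p_j,\qquad Q=(n+1)\sum x_j^{2n+1}r_j,\qquad
W=\tfrac12AN(N-1).
\]
We apply the residue theorem to $x^{2n+2m-1}(D^mu)^2$ for $m=1,2$, and also for
$m=3$ if $n\ge5$. The expansion at infinity shows that the finite residues add
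up to $(n)_m^2A^2N^2$. The residue at $x_j$ involves only $V_q$ with
$q\le n+2m-1$, so the remainder in \eqref{pure} does not contribute. This
residue equals
\begin{multline*}
(n)_m^2A^2+2(-1)^m(n)_mA\biggl[\frac{n!}{(n-m)!}\binom{2n+2m-1}{2m-1}x_j^{2n}p_j\\
+\frac{(n+1)!}{(n+1-m)!}\binom{2n+2m-1}{2m-2}x_j^{2n+1}r_j\biggr].
\end{multline*}
For $m=1,2$ we obtain $nP+Q=-nW$ and $\frac{n-1}{3}P+Q=\frac{W}{2n+3}$. Hence
\begin{equation}
P=-\frac{3(n+1)}{2n+3}\,W,\qquad Q=\frac{n^2}{2n+3}\,W. \label{PQ}
\end{equation}
For $n\ge5$ the case $m=3$ gives
\begin{align*}
-(n)_3W&=n(n-1)\binom{2n+5}{4}\Bigl(\frac{n-2}{5}P+Q\Bigr)\\
&=n(n-1)\binom{2n+5}{4}\frac{2n^2+3n+6}{5(2n+3)}\,W.
\end{align*}
The two coefficients of $W$ have opposite signs. So $W=0$ and $N=1$.

Let $n$ be $3$ or $4$. From \eqref{pure} and \eqref{PQ} we have
\begin{equation}
\sum x_j^{2n+1}\ddot x_j=-\frac{n^2\bigl(A+(n+1)!\bigr)}{(n+1)(2n+3)}\,W.
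\label{acc}
\end{equation}
Write $u=\sum_{m\ge0}c_mx^{-n-m}$, where $c_m=A\binom{n+m-1}{n-1}\sum x_j^m$.
The equation says that $c_0=AN,c_1,\dots,c_n$ are constant and that
\[
\dot c_{m+n+1}=(2n+m)\Bigl(\tfrac12\sum_{i=0}^mc_ic_{m-i}+(-1)^n(n+m)_nc_m\Bigr).
\]
So $c_m$ is a polynomial in $t$ of degree at most $m/(n+1)$, and
\[
\dot c_{n+1}=2nAW,\qquad
\ddot c_{2n+2}=2n(3n+1)\bigl(AN+(-1)^n(2n+1)_n\bigr)AW.
\]
Hence the $x_j$ are algebraic functions of $t$. At $t=\infty$ they have the form
$b_jt^{1/(n+1)}$ plus lower powers, where $b_j$ may vanish. As $t\to\infty$,
the left side of \eqref{acc} tends to
\[
-\frac{n}{(n+1)^2}\sum b_j^{2n+2}
=-\frac{n\,\ddot c_{2n+2}}{2(n+1)^2A\binom{3n+1}{n-1}}.
\]
If $W\ne0$, comparison with \eqref{acc} gives
\[
AN+(-1)^n(2n+1)_n=\frac{(n+1)\bigl(A+(n+1)!\bigr)}{(2n+3)(3n+1)}\binom{3n+1}{n-1}.
\]
For $n=3$ this is $120N-504=288$, that is, $N=33/5$. For $n=4$ it is
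$-1680N+11880=-15600$, that is, $N=229/14$. Neither value is an integer.
\end{proof}

From now on all absolute values are non-archimedean and trivial on $\C$.
An element $b$ is called integral if $|b|\le1$.

\begin{lemma}\label{sep}
Let the $a_j$ be integral elements of a complete algebraically closed valued
field. Let $\tau(s)$ and $\eta(s)=\sum\eta_ms^m$ converge in the disc $|s|<1$,
with $|\eta_m|\le\max(1,|\eta_0|)$ and $\tau(0)=0$. Suppose that all zeros of
$\tau$ in the disc are simple, and that $f'=\eta+(M\log\tau)'$ has an admissible
expansion at each of them. Then $0$ is the only zero. Moreover, $\eta_0$ and all
Laurent coefficients of $f'$ at $0$ are integral.
\end{lemma}

\begin{proof}
Suppose that a smaller closed disc contains two zeros. It contains only
finitely many, so we can choose two at the least distance, and we denote their
difference by $\delta$. Move the origin to one of them. This preserves the
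condition on $\eta$.

Write $\tau(\delta x)=\tau_1(x)\prod_{j=1}^N(x-x_j)$, where the $x_j$ are the
zeros with $|x_j|\le1$. Then $N\ge2$, and the reductions $\bar x_j$ are
distinct. The factor $\tau_1$ has no zeros in a disc of radius greater than
$1$, so $\tau_1'/\tau_1$ reduces to zero. The constant term of $f'$ is $V_1$,
which is integral by Lemma \ref{local}. It follows that $\delta^{n+1}\eta_0$ is
integral, and so $\delta^{n+1}\eta(\delta x)$ reduces to a constant $h_1$.

Thus the expansions of $\delta^{n+1}f'(\delta x)$ at the $x_j$ reduce to those
of the derivative of $h_1x+A\sum(x-\bar x_j)^{-n}$. The reduced expansions are
admissible for the pure equation, since $|\delta^{n-j}a_j|<1$. This contradicts
Lemma \ref{rat}.

So $\tau/s$ has no zeros in the disc, and its logarithmic derivative has
integral coefficients. As $V_1$ is integral, so is $\eta_0$, and then so are all
the coefficients.
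\end{proof}

\begin{lemma}\label{trig}
No function \eqref{form} of the exponential type has admissible expansions at
all its poles.
\end{lemma}

\begin{proof}
Suppose that one does, and take the solution of Lemma \ref{flow}. If a ratio
$w_l/w_j$ depends on $t$, it is transcendental over $\C$. Then the field
generated by the parameters has an absolute value with $|w_l/w_j-1|<1$.
Rescale by $\delta=1/\kappa$, which preserves the pure equation. The function
$\prod_i(1-e^sw_i/w_j)$ has the two zeros $0$ and $-\log(w_l/w_j)$ in $|s|<1$.
This contradicts Lemma \ref{sep}.

So the ratios are constant. The condition $V_1=0$ now says that
$h_1/\kappa^{n+1}$ is constant. By Lemma \ref{flow} this forces $h_1=0$, and
$\kappa$ is constant. Thus $V(s)$ does not depend on $t$, and
$Y\sigma+VV'+V^{(n+1)}=0$. Letting $e^{\kappa s}\to0$, we get $Y\sigma=0$. This
contradicts Lemma \ref{stat}.
\end{proof}

Let us turn to solutions that are rational in one function, with variable
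coefficients. Let $K\supset\C$ be an algebraically closed field with commuting
derivations $D$ and $\partial_t$. A \emph{Riccati field} over $K$ is a
differential extension $K(z)$, with $z$ transcendental, in which $Dz$ and
$\partial_tz$ are polynomials in $z$ of degree at most two. Equivalently, the
derivations preserve the local ring of every point of the projective line over
$K$.

A point $\pi$ with local parameter $\zeta$ is \emph{transversal} if
$(D\zeta)(\pi)\ne0$, and \emph{invariant} otherwise. At a transversal point the
Taylor map
\[
\iota_\pi(g)=\sum_{m\ge0}(D^mg)(\pi)\,\frac{s^m}{m!}
\]
extends to an embedding $K(z)\to K((s))$. It turns $D$ into $d/ds$ and
$\partial_t$ into $Y-\sigma\,d/ds$, where
\[
\sigma=-(\partial_t\zeta/D\zeta)(\pi),\qquad Y=\partial_t+\sigma D\ \text{ on }K.
\]
Indeed, $\partial_t+\sigma D$ preserves the maximal ideal of $\pi$, and so it
commutes with evaluation at $\pi$.

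A \emph{transversal solution} over $K$ is a solution $u\in K(z)\setminus K$ of
Eq.~\eqref{eq} all of whose poles are transversal. An \emph{admissible function}
over $K$ is an element $v\in K(z)\setminus K$ all of whose poles $\pi$ are
transversal, with $\iota_\pi(v)$ the derivative of an admissible series. For
this second notion only $D$ needs to be defined. By Lemma \ref{local}, $Du$ is
an admissible function whenever $u$ is a transversal solution. Both notions,
and the expansions, are preserved when $K$ is enlarged.

\begin{lemma}\label{desc}
Let $v$ be an admissible function over $K$ with a pole $\pi$. Let
$K'\supset\C$ be an algebraically closed differential subfield of $K$ that
contains the coefficients of $\iota_\pi(v)$. Then $v$ is an admissible function
in a Riccati field over $K'$, with the same expansion. The same holds for
transversal solutions.
\end{lemma}

\begin{proof}
The rule $b\mapsto\iota_\pi(b)$, $s\mapsto s$ defines an automorphism of
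$K((s))$ that maps $K'((s))$ onto itself. Since $K$ and $K'((s))$ are linearly
disjoint over $K'$, the fields $\iota_\pi(K)$ and $K'((s))$ are linearly
disjoint over $\iota_\pi(K')$. The field $G=K'(v,Dv,\dots)$ is mapped into
$K'((s))$, so it is linearly disjoint from $K$ over $K'$. As $KG\subset K(z)$,
it follows that $G$ is a function field of genus zero over $K'$.

The field $G$ is stable under $D$. For a solution it is also stable under
$\partial_t$, by Eq.~\eqref{eq}. Its local rings are intersections of $G$ with
local rings of $K(z)$, so the derivations preserve them. The poles of $v$ remain
transversal, because $D$ raises their order. The Taylor maps of $G$ are
restrictions of those of $K(z)$.
\end{proof}

The next two lemmas bound the Laurent coefficients in the two kinds of
degeneration that will occur.

\begin{lemma}\label{fixed}
Let $K$ have an absolute value such that $|Db|\le|b|$ for all $b\in K$. If $v$
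is an admissible function over $K$ with a pole $\pi$, then the coefficients of
$\iota_\pi(v)$ are integral.
\end{lemma}

\begin{proof}
Choose $z$ with its pole at $\pi$. After an affine change of $z$ we have
$Dz=-z^2-S$ with $S\in K$. So we may write $z=Dy/y$, where $D^2y=-Sy$.
Put $\delta=1$ if $|S|\le1$. Otherwise define $\delta$ by $\delta^2S=-1$.

The poles $\pi=\pi_1,\dots,\pi_N$ of $v$ are the zeros of linear forms
$\ell_j=\alpha_jy+\beta_j\delta Dy$. We take $\max(|\alpha_j|,|\beta_j|)=1$ and
$\ell_1=y$. The element $D\ell_j/\ell_j$ of $K(z)$ has a pole only at $\pi_j$,
with principal part $1/s$. Therefore
\begin{equation}
v=\eta+DM\log\tau,\qquad \tau=\ell_1\cdots\ell_N,\qquad \eta\in K. \label{vtau}
\end{equation}

To obtain $\iota_{\pi_j}(v)$ from \eqref{vtau}, we replace each $b\in K$ by
$b(s)=\sum D^mb\;s^m/m!$. For $y$ we take a nonzero series solution of
$y''=-S(s)y$ such that $\ell_j$ vanishes at $s=0$. The coefficients of $b(s)$
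are bounded by $|b|$, and $y(s)$ converges for $|s|<|\delta|$ over the
completion of $K$. Let $s_0$ be a zero of $\tau(s)$ in this disc. The map
$b\mapsto b(s_0)$ is an embedding of $K$ over $\C$. Hence the zero is simple,
and the expansion there is the image of one of the series $\iota_{\pi_l}(v)$.
So it is admissible. Thus Lemma \ref{sep} applies after rescaling by $\delta$.
If $\delta=1$, this proves the lemma.

Suppose that $|\delta|<1$, and reduce the rescaled series. The equation becomes
pure, and $\delta^{n+1}\eta(\delta s)$ reduces to a constant. Suitably
normalized, $y(\delta s)$ reduces to a nonzero solution of $\bar y''=\bar y$,
and $\tau$ reduces to $\bar\tau=\prod(\bar\alpha_j\bar y+\bar\beta_j\bar y')$.
At $\pi_1$ we have $\bar y=\sinh s$. Up to a factor $Ce^{ms}$ we then have
$\bar\tau=\prod(1-w_je^{2s})$, where $j$ runs over the indices with
$\bar\alpha_j^2\ne\bar\beta_j^2$. These include $j=1$.

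For each such $j$, the reduction at $\pi_j$ gives the same function, translated
so that its $j$-th factor vanishes at the origin. This zero of $\bar\tau$ is
simple, because by Lemma \ref{sep} the series $\tau$ has only one zero in the
disc. So we obtain a function \eqref{form} of the exponential type with
admissible expansions at all its poles. This contradicts Lemma \ref{trig}.
\end{proof}

\begin{lemma}\label{movable}
Let $E$ be algebraically closed. Let $K=\Pu(E)$ in the variable $\xi$, with
$D=d/d\xi$, $\partial_t=Y_0-\sigma_0D$, $\sigma_0\in E$, and with the $\xi$-adic
absolute value. If $u$ is a transversal solution over $K$, then the coefficients
$V_q$ at each of its poles are integral.
\end{lemma}

\begin{proof}
A linear differential equation over $K$ has a formal solution whose logarithmic
derivative lies in $K$ \cite[Ch.~3]{PS}. So the Riccati field has an invariant
point. Placing it at infinity, we get a generator $\theta$ with
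$D\theta=a\theta+b$.

The logarithmic derivatives of elements of $K$ are the $a$ with
$\xi a=\mu+o(1)$, $\mu\in\Q$. For any other $a$ the equation
$D\theta=a\theta+b$ can be solved in $K$ term by term. Hence an affine change of
$\theta$ leads to one of three cases:
\[
\text{(I)}\ D\theta=0,\qquad \text{(II)}\ D\theta=a\theta,\qquad
\text{(III)}\ D\theta=1/\xi .
\]
In case (II), either $|\xi a|>1$, or $\xi a=\mu+o(1)$ with $\mu\notin\Q$.

The derivation $Y_0=\partial_t+\sigma_0D$ commutes with $D$. Write
$Y_0\theta=e_2\theta^2+e_1\theta+e_0$ and compare coefficients. In case (I) all
$e_i$ lie in $E$. In case (II) we get $e_2=e_0=0$ and $De_1=Y_0a$, so that
$|e_1|\le|\xi a|$. In case (III) we get $e_2=e_1=0$ and $e_0\in E$.

Let $\theta=c_1,\dots,c_N$ be the poles of $u$. They are finite, and they are
nonzero in case (II). As in \eqref{vtau},
\begin{equation}
u=h+M\log\tau,\qquad h\in K, \label{utau}
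\end{equation}
where $\tau$ is any nonzero multiple of $\prod(\theta-c_j)$ over $K$.

\emph{Case (I).} Expand $u$ in $\Pu(E(\theta))$. By Lemma \ref{local} only
integer powers of $\xi$ occur. So $u$ is invariant under the automorphisms of
$K$ over $E((\xi))$. We can therefore take $\tau=\tau(\xi,\theta)$ in
$E[[\xi]][\theta]$ with $\tau(0,\theta)\ne0$. By Lemma \ref{local}, either $h$
or $h-M\log\xi$ lies in $E[[\xi]]$. In the second case we replace $\tau$ by
$\xi\tau$, so that $h\in E[[\xi]]$ in both.

Fix $j$, and consider $f(s)=h(s)+M\log\tau(s,c_j)$ in the disc $|s|<1$, with
$c_j$ held constant. Its expansion at $s=\xi$ is the expansion of $u$ at the
pole $c_j$. By the Weierstrass preparation theorem, every zero $s_0$ of
$\tau(s,c_j)$ in the disc lies in $K$.

If $s_0\ne0$, the substitution $\xi\mapsto s_0$ extends to an embedding
$K\to K$ over $E$, which takes some $c_l$ to $c_j$. The zero is then simple, and
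the expansion of $f$ there is the image of the expansion of $u$ at $c_l$.
The value $s_0=0$ can come only from the extra factor $\xi$, because
$c_j\notin E$ by transversality. This zero is also simple. The expansion there
is the specialization at $\theta=c_j$ of the series $u\in E(\theta)((\xi))$.
So all expansions are admissible, and Lemma \ref{sep}, with the origin at
$s=\xi$, gives the result.

\emph{Cases (II) and (III).} We show that these cannot occur. Let $c_1$ have the
least absolute value among the poles. Put $w=\theta/c_1$, except in case (III)
with $|c_1|\le1$, where we put $w=\theta$. Give $K(w)$ the Gauss absolute value,
with residue field $E(w)$. Put $\lambda=Dw/w$ in case (II) with $|\xi a|>1$, and
$\lambda=1/\xi$ otherwise. Then $|Dg|\le|\lambda g|$ and
$|Y_0g|\le|\xi\lambda g|$ for $g\in K(w)$. The derivation $\lambda^{-1}D$
induces on $E(w)$ one of the derivations
\[
\begin{array}{llll}
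w\partial_w & \text{in (II), }|\xi a|>1;\quad &
\nu w\partial_w,\ \nu\notin\Q, & \text{in (II), }|\xi a|=1;\\[2pt]
\partial_w & \text{in (III), }|c_1|\le1; &
\gamma w\partial_w & \text{in (III), }|c_1|=|\xi|^{-\gamma}>1.
\end{array}
\]
It does not vanish at the reduction of the pole $c_1$. So for $U=M\log\tau$ the
element $\lambda^{-n}U$ is integral, and its reduction has a pole of order $n$
at that point.

We also have $|h|\le|\lambda|^n$. Otherwise substitute $u=h+U$ into the
equation. The term $D(hU)$ has absolute value $|h||\lambda|^{n+1}$, and its
leading part has a pole in $w$. Every other term either lies in $K$ or has
absolute value at most $|\lambda|^{2n+1}$. So the terms cannot cancel.

Let $R(w)$ be the reduction of $\lambda^{-n}u$. Divide the equation by
$\lambda^{2n+1}$ and reduce. Only $uDu$ and $D^{n+1}u$ survive. In the four
cases we find that
\[
R(e^x),\qquad x^{-n}R(x^\nu),\qquad x^{-n}R(\log x),\qquad x^{-n}R(x^\gamma)
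\]
respectively satisfies the hypotheses of Lemma \ref{stat}. That lemma leaves
only the last case, with $R(x^\gamma)=Ax^n(x-1)^{-n}$. Hence $\gamma=1/e$ for a
positive integer $e$, and
\begin{equation}
R(w)=Aw^{en}(w^e-1)^{-n}. \label{last}
\end{equation}

To exclude this case, take $\tau=\prod(1-\theta/c_j)$ in \eqref{utau}. Since
$R(0)=0$, we have $h=o(\xi^{-n})$. All $|c_j|$ exceed $1$. So $u$ expands in
powers of $\xi$ with coefficients in $E[\theta]$, and all exponents exceed $-n$.
For $B\in E[\theta]$ we have
\begin{equation}
D^m(B\xi^q)=\xi^{q-m}\prod_{i=0}^{m-1}(q-i+\partial_\theta)B. \label{log}
\end{equation}
If $u$ had a negative leading exponent, then by \eqref{log} the term $D^{n+1}u$
would dominate the equation. So $u$ has no negative exponents. The same is then
true of $\partial_\theta u=M\Phi$, where
\[
\Phi=\partial_\theta\log\tau=-\sum_{m\ge1}\theta^{m-1}\sum_jc_j^{-m}.
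\]
All exponents in $\Phi$ are positive. By \eqref{last}, each $c_j$ with
$|c_j|=|c_1|$ satisfies $(c_j/c_1)^e=1+o(1)$. So $\Phi$ contains a nonzero
multiple of $\theta^{2e-1}\xi^2$. Let $B\xi^q$ be the first term of $\Phi$ in
which $B$ is nonconstant or $q$ is not an integer. Then $q\le2<n$. By
\eqref{log}, this term contributes to $M\Phi$ a nonzero term with the negative
exponent $q-n$. The earlier terms contribute no negative exponents, and the
later terms contribute only larger ones. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the Theorem]
We work in an algebraic closure of the last field of the chain \eqref{chain}.
A bar over a field now denotes its algebraic closure. The kernel of $D$ is
$\bar\kk$. We put $F_{-1}=\kk$.

\emph{Step 1: extensions of degree of transcendence one.}
Suppose that $b\in\bar F_i$ is transcendental over $F_{i-1}$. We claim that there
is a differential field $F'\supset F_{i-1}$ such that $F_i=F'(\theta)$ and $b$
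is transcendental over $F'$. Here $\theta$ is either \emph{primitive}
($\theta_x,\theta_t\in F'$) or \emph{exponential}
($\theta_x/\theta,\theta_t/\theta\in F'$).

For $i=0$ take $F'=\kk$ and $\theta=x$. For $i\ge1$ the extension
$F_i/F_{i-1}$ is a Picard--Vessiot extension with constants $\C$. Its Galois
group is a linear algebraic group, whose identity component is generated by
subgroups isomorphic to $\mathbb{G}_a$ or $\mathbb{G}_m$. Some coefficient of
the minimal polynomial of $b$ over $F_i$ is transcendental over $F_{i-1}$, so
one of these subgroups moves it. Let $F'$ be the fixed field of that subgroup.
Then $F'$ is algebraically closed in $F_i$, so $b$ is transcendental over $F'$.
An extension with group $\mathbb{G}_a$ or $\mathbb{G}_m$ is generated by a
primitive or an exponential element. See \cite[Ch.~VI]{Ko} for these facts.

The field $\bar F'(\theta)$ is a Riccati field. Its only invariant points are
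$\theta=\infty$ and, in the exponential case, $\theta=0$. Indeed, another
invariant point $c$ would put $\theta-c$ or $\theta/c$ in the kernel of $D$.
So the places of $\bar F_i$ over $\bar F'$ are of two kinds.
\begin{itemize}
\item[(a)] A place above an invariant point gives an absolute value with
$|Dg|\le|g|$ and $|\partial_tg|\le|g|$. This is seen from the Puiseux expansions
in $\theta^{\pm1}$.
\item[(b)] A place above a transversal point gives an embedding of $\bar F_i$
into $\Pu(\bar F')$ that extends the Taylor map. The derivations take the form
used in Lemmas \ref{local} and \ref{movable}.
\end{itemize}

\emph{Step 2: a pole of the solution.}
Let $u$ be a nonconstant closed form solution. Then $u_x\ne0$. Take the least
$i\ge0$ with $u\in\bar F_i$, apply Step 1 to $u$, and put $K=\bar F'$. By Lemma
\ref{local}, the extension $K(\theta,u)/K(\theta)$ is unramified at all places
of kind (b). Hence $u\in K(\theta)$ if $\theta$ is primitive. If $\theta$ is
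exponential, then $u\in K(\theta^{1/e})$ for some $e$, and we rename
$\theta^{1/e}$ as $\theta$.

Let $i=0$, so that $u\in\bar\kk(x)$. Its polynomial part has degree at most one,
since otherwise $uu_x$ would dominate at infinity. If there are no finite poles,
the equation gives $u=(x-x_0)/(t-t_0)$. Otherwise $Du$ is an admissible function
over $\bar\kk$.

Let $i\ge1$. We claim that $u$ has no pole at an invariant point. At such a pole
the equation gives $|uu_x|\le|u|$, that is, $|u_x|\le1$. If $\theta$ is
exponential, the leading term of $u$ then lies in the kernel of $D$, which is
impossible. If $\theta$ is primitive, write
$u=b\theta^m+b_1\theta^{m-1}+\cdots$ with $m\ge1$. Then $Db=0$. For $m\ge2$ we
get $D(mb\theta+b_1)=0$. For $m=1$ the coefficient of $\theta$ in the equation
gives $D(b\theta+b_1+xb_t/b)=0$. Both are impossible, because $x\in K$ and
$\theta\notin K$. Thus $u$ is a transversal solution over $K$.

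In the cases that remain we fix a transversal pole $\pi$ of $u$, and we write
$\iota_\pi(u)=\sigma+V$.

\emph{Step 3: the $V_q$ do not depend on $x$.}
This is clear if $i=0$. Let $i\ge1$, and suppose that $DV_q\ne0$ for some $q$.
Take the least $l\ge0$ such that $\bar F_l$ contains all coefficients of $V$.
Since $YV_q$ is a polynomial in these coefficients,
\[
\sigma=\frac{YV_q-\partial_tV_q}{DV_q}\in\bar F_l .
\]
Apply Lemma \ref{desc} with $K'=K\cap\bar F_l$, and then enlarge $K'$ to
$\bar F_l$. We get a transversal solution over $\bar F_l$ with the same series
$V$. Some coefficient of $V$ is transcendental over $F_{l-1}$. By Step 1 it has
a pole at a place of $\bar F_l$ of kind (a) or (b). The first kind is excluded
by Lemma \ref{fixed}, and the second by Lemma \ref{movable}. Hence all $V_q$ lie
in $\bar\kk$.

\emph{Step 4: the $V_q$ are constants.}
By Lemma \ref{desc}, $V'$ is the expansion of an admissible function over
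$\bar\kk$. If some $V_q$ were not in $\C$, the field $\bar\kk$ would have an
absolute value with $|V_q|>1$. Since $D=0$ on $\bar\kk$, this would contradict
Lemma \ref{fixed}. So $V\in\C((s))$.

Apply Lemma \ref{desc} with $K'=\C$ and use \eqref{vtau}. We find that
$V=\eta s+\mathrm{const}+M\log\tau$ with $\eta\in\C$. Here $\tau$ is a product
of solutions of $y''=-Sy$ with $S\in\C$. So $M\log\tau$ is rational in $s$ or in
$e^{\kappa s}$. Along a suitable ray it tends to a constant, and its derivatives
tend to zero. Eq.~\eqref{mov} reads $Y\sigma+VV'+(LV)'=0$. Along the ray it
gives $\eta=0$, and then $Y\sigma=0$.

It follows that $\iota_\pi(u_t/u_x)=-\sigma$, and that both derivations
annihilate this element. So $u_t/u_x$ is a complex constant $-c$, and
$\sigma=c$. Thus $u-c$ is a nonconstant function of $x-ct$. It satisfies the
irreducible first order algebraic equation over $\C$ that $V$ satisfies, and so
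it is a translate of $V$. For the pure equation Lemma \ref{stat} gives
$V=As^{-n}$.
\end{proof}

The Corollary is the case $L=D^4$, where $A=-1680$. The three functions listed
there satisfy Eq.~\eqref{kdv5} by direct substitution.

The condition $n\ge3$ cannot be weakened. For $n=1$ the Burgers equation has the
solution $2D\log\varphi$ for each nonzero solution of
$\varphi_t+\varphi_{xx}=0$. For $n=2$ the KdV equation has multisoliton
solutions and the rational solution $12D^2\log(x^3+12t)$.

In conclusion, an ansatz built from exponentials, radicals, quadratures and
solutions of linear equations gives only traveling waves and functions linear
in $x$ for the Kawahara equation, the Kuramoto--Sivashinsky equation and all
their analogues \eqref{eq}. These waves are meromorphic, so for the first two
equations they are already listed in \cite{DK,Er}. The Theorem does not treat
ansatzes that contain elliptic functions of $x$. Nor does it treat the modified
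Burgers equation of \cite{KS,IU}, whose nonlinearity is cubic.

\end{document}
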